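# A short proof of Walters' cutdown formula in the flip orbifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walters computed the Connes–Chern character of the cutdown of a projection by an approximately central Powers–Rieffel projection in the flip orbifold of the irrational rotation algebra. We give a short proof of his theorem that uses no equivalence bimodule. The four "unbounded" traces are contractive for the ℓ¹ norm of Fourier coefficients and take half-integer values on projections. They can therefore be read off from the product of two Fourier series. The canonical trace is found by rounding one generator to the nearest root of unity.

## 1. The theorem

**Rotation algebras.** Write $\mathbf e(r)=e^{2\pi ir}$. Let $A_s$ be the universal C\*-algebra generated by unitaries $U,V$ with $VU=\mathbf e(s)UV$. The unitaries $W_{m,n}=W^s_{m,n}=\mathbf e(smn/2)U^mV^n$ satisfy

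$$W_{a,b}W_{m,n}=\mathbf e\big(s(bm-an)/2\big)\,W_{a+m,\,b+n},\qquad W_{m,n}^*=W_{-m,-n}.\tag{1}$$

The flip is the automorphism $\Phi(W_{m,n})=W_{-m,-n}$, and $A_s^\Phi$ is its fixed-point algebra. An element $X=\sum X_{mn}W_{m,n}$ is *smooth* if its coefficients decrease rapidly. The canonical trace and the four unbounded traces are

$$\tau(X)=X_{00},\qquad \phi_{jk}(X)=\sum_{m\equiv j,\ n\equiv k\ (\mathrm{mod}\ 2)}X_{mn}.$$

Indices of $\phi$ are read modulo 2. We use two standard facts, which also underlie the statement of the theorem.

* The smooth elements are dense and closed under holomorphic functional calculus. By (1), $\phi_{jk}$ is a trace on the smooth part of $A_s^\Phi$. It therefore induces a homomorphism on $K_0(A_s^\Phi)$, and in particular agrees on projections of $A_s^\Phi$ at distance less than 1.
* The $A_s$ form a continuous field [7]. A section is continuous at $s_0$ if, for each $\epsilon>0$, it is within $\epsilon$ of a finite sum $\sum c_{mn}W^s_{m,n}$ with constant coefficients for all $s$ near $s_0$. The norm of a continuous section is continuous.

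We write $U=\mathbf e(x)$ and regard functions of $U$ as 1-periodic functions of $x$. Thus $VH(x)V^*=H(x+s)$.

**The Powers–Rieffel projections** [6, 10]. For $\frac12\le t\le\frac45$, let $f_t:\mathbb R\to[0,1]$ be even, with $f_t(r)$ jointly continuous in $(t,r)$. We require that $f_t=1$ on $[0,t-\frac12]$, that $f_t=0$ on $[\frac12,\infty)$, and that

$$f_t(r)+f_t(t-r)=1\qquad(t-\tfrac12\le r\le\tfrac12).$$

Put $g_t=\sqrt{f_t-f_t^2}$ on $[t-\frac12,\frac12]$ and $g_t=0$ elsewhere. Let $F_t,G_t$ be the 1-periodizations of $f_t,g_t$. Then

$$\mathcal E(t)=G_t(x)V^{-1}+F_t(x)+G_t(-x)V\ \in A_t^\Phi$$

is a continuous section of projections. The last term equals $VG_t(x)$, as it is written in [10].

Fix an irrational $\theta\in(0,1)$. Let $p/q<\theta<p'/q'$ run through an infinite sequence of pairs of consecutive convergents, and put

$$\alpha=q\theta-p,\qquad \alpha'=p'-q'\theta,\qquad t=q'\alpha .$$

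Assume Walters' standing condition $\frac12<t<\frac45$. All limits are taken along this sequence. Since $q'\alpha+q\alpha'=p'q-pq'=1$, both $\alpha$ and $\alpha'$ tend to 0.

Define $\zeta:A_t\to A_\theta$ by $U\mapsto U^{q'}$, $V\mapsto V^q$, and set

$$e=\zeta(\mathcal E(t))=G_t(q'x)V^{-q}+F_t(q'x)+G_t(-q'x)V^q.\tag{2}$$

The unitaries $U^{q'},V^q$ commute with $U,V$ up to the phases $\mathbf e(\pm\alpha),\mathbf e(\pm\alpha')$, which tend to 1. By compactness, finitely many polynomials in the generators suffice to approximate all the $\mathcal E(t)$ to a given accuracy. Hence $\|[e,X]\|\to0$ for every $X\in A_\theta$.

Let $\chi$ be the indicator function of $[\frac12,\infty)$. For a projection $P\in A_\theta^\Phi$, it follows that the *cutdown* $\chi(ePe)$ is a projection in $A_\theta^\Phi$ for large $q$, and that

$$\|\chi(ePe)-eP\|\to0.\tag{3}$$

Let $\delta(n)$ be 1 for even $n$ and 0 for odd $n$.

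**Theorem** (Walters [10, Theorem 1.4]). *Let $s\mapsto P(s)\in A_s^\Phi$ be a continuous section of smooth projections defined near $\theta$, and let $P=P(\theta)$. For all sufficiently large $q$ and all $j,k\in\{0,1\}$,*

$$\phi_{jk}(\chi(ePe))=a^-_{jk}C_0+a^+_{jk}C_1,\tag{A}$$

$$\tau(\chi(ePe))=\tau(e)\,\tau\big(P(p'/q')\big).\tag{B}$$

*Here $C_0=\phi_{00}(P)+\phi_{10}(P)$ and $C_1=\phi_{0,q'}(P)+(-1)^{p'}\phi_{1,q'}(P)$. For even $q'$,*

$$a^-_{jk}=\tfrac12(-1)^{pjk},\qquad a^+_{jk}=\tfrac12(-1)^{j+pjk}.$$

*For odd $q'$,*

$$a^-_{jk}=\delta(q)\delta(j)\delta(k)+\tfrac12(-1)^{pjk}\delta(q-1),$$

$$a^+_{jk}=\tfrac12(-1)^{p'j}\big[\delta(k-1)+(-1)^{pj}\delta(q-k-1)\big].$$

## 2. Previous work and what is new

The only earlier proof I know is Walters' own [10, §§3–9]. Following Elliott and Lin [4], he realizes $e$ as an inner product in one of Rieffel's bimodules [8], built on $\mathbb R\times\mathbb Z_q\times\mathbb Z_{q'}$. He then computes six algebra-valued inner products, largely by Poisson summation. Finally he classifies the flip-twisted traces on $M_{q'}(C(\mathbb T))$ and solves for the coefficients $a^\pm_{jk}$.

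The proof below needs none of these steps and quotes no result of [10].

* **For (A)** the method is new. We multiply two Fourier series and pass to the limit in the ℓ¹ norm, without studying the corner $eA_\theta e$. This gives a single product formula, (4), for all parities. The formula is more general than (A), since it holds for *every* continuous section of flip-invariant projections in place of $\mathcal E$.
* **For (B)** we keep Walters' idea of mapping $A_{p'/q'}$ into a corner, which goes back to the Elliott–Evans tower [3]. The simplification is to allow Borel functions of $U$. The map then comes from one rounding and one polar decomposition.

The half-integrality of the $\phi_{jk}$ is known from Walters' computation of $K_0$ in [9]. To avoid relying on that computation, we prove it directly by an index argument of the kind Hadfield used for the infinite dihedral group [5]. Beyond textbook material and the two standard facts above, we quote only the following result.

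> If the difference of two orthogonal projections on a Hilbert space is trace class, then its trace is an integer (Avron, Seiler and Simon [1]).

## 3. The unbounded traces

**Lemma 1.** *For every real $s$ and every smooth projection $Q\in A_s^\Phi$, we have $\phi_{jk}(Q)\in\frac12\mathbb Z$.*

*Proof.* Fix $k\in\{0,1\}$ and $\varepsilon=\pm1$. Represent $A_s$ on $\ell^2(\mathbb Z+\frac k2)$ by $U\xi_l=\varepsilon\,\mathbf e(sl)\xi_l$ and $V\xi_l=\xi_{l-1}$. The reflection $J\xi_l=\xi_{-l}$ implements $\Phi$, so $Q_\pm=\frac12(1\pm J)Q$ are projections. Since

$$JW_{m,n}\xi_l=\varepsilon^m\,\mathbf e\big(sm(l-n/2)\big)\,\xi_{n-l},$$

the diagonal entries of $Q_+-Q_-=JQ$ sum to $\phi_{0k}(Q)+\varepsilon\phi_{1k}(Q)$.

Let $S\xi_l=\xi_l$ for $l\ge0$ and $S\xi_l=-\xi_l$ for $l<0$. The commutator $[S,W_{m,n}]$ has rank at most $|n|$ and norm at most 2, so $[S,Q]$ is trace class. Also $SJS+J$ has rank at most 1. Hence $Q_+-SQ_-S$ is a trace-class difference of projections. It has the same diagonal as $Q_+-Q_-$, so $\phi_{0k}(Q)\pm\phi_{1k}(Q)\in\mathbb Z$. ∎

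**Proposition 2** (product formula). *Let $P\in A_\theta^\Phi$ be a smooth projection. Along any subsequence on which $t\to t_0$, we have for large $q$*

$$\phi_{jk}(\chi(ePe))=\sum_{a,b\in\{0,1\}}(-1)^{pbj+p'a(k+qb)}\,\phi_{ab}(\mathcal E(t_0))\,\phi_{j+q'a,\,k+qb}(P).\tag{4}$$

*This holds with $e=\zeta(\mathcal E(t))$ for any continuous section $\mathcal E$ of flip-invariant projections on $[\frac12,\frac45]$.*

*Proof.* Put $\|X\|_1=\sum|X_{mn}|$. This norm is submultiplicative, and it dominates both $\|X\|$ and $|\phi_{jk}(X)|$. Write $X\approx Y$ when $\|X-Y\|_1\to0$.

Choose a smooth projection $E=\sum c_{ab}W^{t_0}_{a,b}\in A_{t_0}^\Phi$ with $\|E-\mathcal E(t_0)\|<1$. Then $E$ and $\mathcal E(t_0)$ have the same unbounded traces. Keeping the coefficients fixed, put $E(t)=\sum c_{ab}W^t_{a,b}$. Since $t=qq'\theta-pq'$,

$$z:=\zeta(E(t))=\sum_{a,b}c_{ab}(-1)^{pq'ab}\,W_{q'a,\,qb}.$$

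This element is smooth, self-adjoint and flip-invariant, and $\|z\|_1=\|E\|_1$. By (1) and dominated convergence, the coefficient sequence of $E(t)^2-E(t)$ is ℓ¹-continuous in $t$. It vanishes at $t_0$, and $\zeta$ preserves $\|\cdot\|_1$, so $z^2\approx z$.

Write $P=\sum d_{mn}W_{m,n}$. Substituting $q\theta=p+\alpha$ and $q'\theta=p'-\alpha'$ in (1) gives

$$zP=\sum_{a,b,m,n}c_{ab}\,d_{mn}\,(-1)^{pb(m+q'a)+p'an}\;\mathbf e\Big(\frac{\alpha bm+\alpha'an}{2}\Big)\,W_{m+q'a,\,n+qb}.$$

The product $Pz$ is the same sum with the exponential conjugated. Deleting the exponential changes either sum, in the ℓ¹ norm, by at most

$$\sum|c_{ab}|\,|d_{mn}|\,\Big|\mathbf e\Big(\frac{\alpha bm+\alpha'an}{2}\Big)-1\Big|,$$

which tends to 0 by dominated convergence. In particular $zP\approx Pz$.

Now apply $\phi_{jk}$ to the sum with the exponential deleted. This selects the terms with $m\equiv j+q'a$ and $n\equiv k+qb$ modulo 2. Grouping them by the parities of $a$ and $b$ gives exactly the right side of (4), which we call $R$. Thus

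$$\phi_{jk}(zP)-R\to0.\tag{5}$$

The element $y=PzP$ is smooth, self-adjoint, flip-invariant and bounded in $\|\cdot\|_1$. It satisfies $y\approx zP$ and $y^2\approx y$. For large $q$, therefore, $\chi(y)$ is a smooth projection, and the binomial series, summed in the ℓ¹ norm, gives

$$\chi(y)=\tfrac12+(y-\tfrac12)\big(1+4(y^2-y)\big)^{-1/2}\approx y\approx zP.$$

So $\phi_{jk}(\chi(y))-R\to0$ by (5). This difference lies in $\frac14\mathbb Z$ by Lemma 1, so it is eventually zero.

Finally, by (3) and continuity of the field,

$$\limsup\|\chi(y)-\chi(ePe)\|\le\limsup\|z-e\|\le\|E-\mathcal E(t_0)\|<1.$$

Hence $\phi_{jk}(\chi(ePe))=\phi_{jk}(\chi(y))=R$ for large $q$. ∎

**Proof of (A).** We first check that the Powers–Rieffel projection has $\phi_{ab}(\mathcal E(t))=\frac12$ for all $a,b,t$.

For fixed $t$, the admissible functions $f_t$ form a convex set, and $\mathcal E(t)$ depends continuously on $f_t$. We may therefore assume that $f_t$ and $g_t$ are smooth. For example, take $f_t=\cos^2\beta$ on $[t-\frac12,\frac12]$, where $\beta$ is a smooth step from $0$ to $\frac\pi2$ with $\beta(t-r)=\frac\pi2-\beta(r)$.

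For smooth periodic $H$ we have $H(x)V^n=\sum_m\hat H(m)\,\mathbf e(-tmn/2)\,W^t_{m,n}$. Summing over $m\equiv a$ gives

$$\phi_{ab}(H(x)V^n)=\tfrac12\,\delta(n-b)\Big[H\big(-\tfrac{tn}2\big)+(-1)^aH\big(\tfrac12-\tfrac{tn}2\big)\Big].$$

Since $F_t(0)=1$, $G_t(\frac t2)=\frac12$ and $F_t(\frac12)=G_t(\frac{t\pm1}2)=0$, the three terms of $\mathcal E(t)$ contribute

$$\tfrac14\delta(b-1)+\tfrac12\delta(b)+\tfrac14\delta(b-1)=\tfrac12 .$$

Every subsequence has a further subsequence on which $t$ converges. So (4) gives, for all large $q$,

$$\phi_{jk}(\chi(ePe))=\tfrac12\big[D_k+(-1)^{pj}D_{k+q}\big],\qquad D_n=\phi_{j,n}(P)+(-1)^{p'n}\phi_{j+q',\,n}(P),\tag{6}$$

where $D_n$ depends only on $n$ modulo 2. It remains to match this with Walters' notation.

*If $q'$ is even*, then $p'$ and $q$ are odd. So $D_1=0$ and $D_0=2\phi_{j0}(P)=C_0+(-1)^jC_1$. Thus (6) equals $\frac12(-1)^{pjk}\big(C_0+(-1)^jC_1\big)$, as required.

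*If $q'$ is odd*, then $D_0=C_0$ and $D_1=(-1)^{p'j}C_1$. The coefficient of $C_1$ in (6) is then the stated $a^+_{jk}$. The coefficient of $C_0$ is $\frac12[\delta(k)+(-1)^{pj}\delta(k+q)]$. For odd $q$ this equals $\frac12(-1)^{pjk}$. For even $q$ it equals $\delta(j)\delta(k)$, because $p$ is then odd. In both cases it is $a^-_{jk}$. ∎

## 4. The canonical trace

**Proof of (B).** Let $M\supset A_\theta$ be the von Neumann algebra generated in the GNS representation of $\tau$. The trace extends to $M$, and $M$ contains the bounded Borel functions of $U$. Put $\omega=\mathbf e(p'/q')$. We perturb $eU$ and $eV$ to unitaries of $eMe$ that satisfy the relation of $A_{p'/q'}$ exactly.

*Rounding $U$.* Let $N(r)=\lfloor r+\frac12\rfloor$, and define the unitary

$$u=\mathbf e\big(N(q'x)/q'\big).$$

Then $\|u-U\|\le\pi/q'$, and

$$V^{-q}uV^q=\mathbf e\big(N(q'x-t)/q'\big),\qquad VuV^*=\omega\,\mathbf e\big(N(q'x-\alpha')/q'\big).\tag{7}$$

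If $G_t(r)\ne0$, then $r-N(r)\in(t-\frac12,\frac12)$, so $N(r-t)=N(r)$. By the first identity in (7), $u$ commutes with $G_t(q'x)V^{-q}$, and hence with its adjoint. By (2), $u$ commutes with $e$.

*Adjusting $V$.* Let $h$ be the indicator function of $\{x:N(q'x-\alpha')=N(q'x)\}$. The second identity in (7) gives $hVu=\omega\,uhV$. So $w=ehVe$ satisfies $wu=\omega\,uw$.

Where $h=0$, the number $q'x$ is within $\alpha'$ of $\frac12+\mathbb Z$. The functions $F_t,G_t$ are equicontinuous and vanish on $\frac12+\mathbb Z$, so (2) gives $\|(1-h)e\|\to0$. Since $\|[e,V]\|\to0$, it follows that $\|w-eV\|\to0$, and that $w^*w-e$ and $ww^*-e$ tend to 0.

For large $q$, then, $w$ is invertible in $eMe$, and $v=w(w^*w)^{-1/2}$ is a unitary of $eMe$ with $\|v-eV\|\to0$. As $u$ commutes with $w^*w$, we still have $vu=\omega\,uv$.

*Comparing traces.* There is therefore a unital \*-homomorphism

$$\rho:A_{p'/q'}\to eMe,\qquad U\mapsto eu,\quad V\mapsto v .$$

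For each fixed $m,n$ we have $\|\rho(W^{p'/q'}_{m,n})-eW^\theta_{m,n}\|\to0$. Approximating the section $P(s)$ near $\theta$ by finite sums gives $\|\rho(P(p'/q'))-eP\|\to0$. By (3), the projections $\rho(P(p'/q'))$ and $\chi(ePe)$ are eventually at distance less than 1, so they have the same trace.

To evaluate it, we use the usual averaging proof of Elliott's result [2] that all tracial states on a rotation algebra agree on projections. The torus $\mathbb T^2$ acts on $A_{p'/q'}$ by rescaling $U$ and $V$. The orbit of $P(p'/q')$ is a connected set of projections, so the bounded trace $\tau\circ\rho$ is constant on it. The average of the orbit is the scalar $\tau(P(p'/q'))\,1$. Hence

$$\tau(\chi(ePe))=\tau\big(\rho(P(p'/q'))\big)=\tau(P(p'/q'))\,\tau(\rho(1))=\tau(e)\,\tau(P(p'/q')).\qquad∎$$

This completes the proof of the theorem.

## 5. Walters' two applications

The K-matrix and trace vector in [10, Theorem 1.5] are obtained, as there, by substituting six basis projections in (A) and (B).

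For [10, Theorem 1.6], take $q$ even and $p'$ odd. An element $g\in\mathrm{SL}_2(\mathbb Z)$ acts by $W_\mu\mapsto W_{g\mu}$, so $\phi_{g\mu}\circ g=\phi_\mu$. Applying (6) to $g^{-1}(P)$ shows that $Q=\chi\big(g(e)Pg(e)\big)$ satisfies

$$\phi_{00}(Q)=\phi_{00}(P)+\phi_{g(1,0)}(P),\qquad \phi_{g(0,1)}(Q)=\phi_{g(0,1)}(P)-\phi_{g(1,1)}(P),\tag{8}$$

and that its other two unbounded traces vanish.

The four $\phi_{jk}$ are linearly independent on $K_0(A_\theta^\Phi)$ [9, Proposition 3.2], so these values determine $g$ modulo 2. Projections that are equivalent through an approximately central partial isometry have equivalent cutdowns. Thus representatives of the six elements of $\mathrm{SL}_2(\mathbb Z/2)\cong S_3$ carry $e$ to six pairwise centrally inequivalent projections, which is Walters' conclusion.

The four matrices involving the cubic transform $\kappa$ displayed in [10, Theorem 1.6] should be replaced by those given by (8). For example, $\kappa^2(0,1)\equiv(1,1)$, so the $\phi_{11}$ row for $\kappa^2(e)$ is not zero. This does not affect the conclusion.
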